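\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Spr}{\mathcal{S}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\res}{res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Equations of invariant subspace arrangements]{Equations of invariant subspace arrangements for Weyl groups and monomial groups}
\author{Claude}
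\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorems of Li-Li, Kleitman-Lov\'asz and Haiman-Woo from the symmetric group to every irreducible Weyl group, by determining exactly when an ideal generated by Springer representations is the radical ideal of a subspace arrangement. As an application we find the precise range in which the Li-Li theorem holds in types $E_6$, $E_7$ and $E_8$. We also give the sharp form of Sidman's theorems for the monomial groups: for $m\ge2$, a symmetric coincidence condition on the $m$-th powers of the coordinates has an ideal generated by products of linear forms if and only if it is closed upwards in the dominance order.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$. A subspace arrangement is \emph{embedded} in a reflection arrangement if each of its members is an intersection of reflecting hyperplanes. Even when it is invariant under the reflection group, generators for its vanishing ideal are known only in special cases (see \cite{BPS}). This paper gives minimal generators for a family of invariant arrangements in every Lie type. It also determines how far the classical product formulas can be pushed for the monomial groups.

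We begin with those formulas. For a set partition $\tau$ of $\{1,\dots,n\}$, let $f_\tau$ be the product of the $x_i-x_j$ over all $i<j$ lying in a common block. Write $x^m=(x_1^m,\dots,x_n^m)$. The case $m=1$ of the next theorem is due to Li and Li \cite{LL} and to Kleitman and Lov\'asz \cite{Lo}. Sidman \cite{Si} proved it for $m\geq 2$, where the ambient arrangement is that of the monomial group $G(m,m,n)$.

\begin{thm}[Li-Li, Kleitman-Lov\'asz, Sidman]\label{thm: old}
The ideal of the set of $x\in\CC^n$ such that $x^m$ has $p$ equal coordinates is generated by the $f_\tau(x^m)$, where $\tau$ has $p-1$ blocks. The ideal of the set of $x$ such that $x^m$ has at most $p$ distinct coordinates is generated by the $f_\tau(x^m)$, where $\tau$ consists of one block of size $p+1$ and singletons.
\end{thm}

The \emph{type} of a point of $\CC^n$ is the partition of $n$ listing the multiplicities of its coordinates. For a set $F$ of partitions that is closed under merging parts, let $X_F$ be the set of points with type in $F$. These are the symmetric arrangements embedded in the braid arrangement. We call $f_\tau$ a \emph{Specht polynomial of shape} $\lambda$ if the block sizes of $\tau$ are the column lengths of $\lambda$. Haiman and Woo \cite{HW} unified the two cases with $m=1$; a published proof is in \cite{MOY}.

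\begin{thm}[Haiman-Woo]\label{thm: HW}
If $F$ is an upper set in the dominance order, then the ideal of $X_F$ is generated by the Specht polynomials whose shapes are not in $F$.
\end{thm}

For other groups, Griffeth \cite{Gr} extended the first half of Theorem \ref{thm: old} by adding coordinate subspaces. Debus, Moustrou, Riener and Verdure \cite{DMRV} described the inclusions and zero sets of the Specht ideals of type $B$. Drabkin and Seceleanu \cite{DS} found the ideal of the union of all codimension two flats of a reflection arrangement. We know of no earlier version of Theorem \ref{thm: HW} for an arbitrary Weyl group.

To state one, let $\g$ be a simple Lie algebra with Borel subalgebra $\ct\oplus\n$, Weyl group $W$ and nilpotent cone $\N$, and let $S=\CC[\ct]$. For a nilpotent orbit $O$, let $2d(O)$ be its codimension in $\N$. The irreducible components of $O\cap\n$ have codimension $d(O)$ in $\n$. The multidegrees of their closures, taken with respect to the maximal torus, are the \emph{Joseph polynomials} of $O$. They span an irreducible $W$-module $J_O\subset S_{d(O)}$, which is the Springer representation of $O$ in its lowest degree \cite{Jo,Ho}. In the classical types $J_O$ is spanned by products of linear forms, and in type $A$ these are the Specht polynomials. For a closed union of orbits $Z\subseteq\N$, put
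\[ I_Z=\langle J_O \mid O\subseteq Z\rangle\subseteq S.\]
Recall that a nilpotent orbit is \emph{distinguished} if it meets no proper Levi subalgebra. We count $\g$ among its own Levi subalgebras.

\begin{thm}\label{thm: main}
Let $Z\subseteq\N$ be a closed union of orbits.
\begin{enumerate}
\item The ideal $I_Z$ is minimally generated by bases of the spaces $J_O$, where $O$ runs over the maximal orbits of $Z$.
\item Its zero set consists of the $y\in\ct$ such that the regular nilpotent elements of the centralizer of $y$ are not in $Z$. This is an invariant arrangement embedded in the reflection arrangement of $W$.
\item The ideal $I_Z$ is radical if and only if the following holds.
\begin{itemize}
\item[(R)] If $O$ is a nonregular distinguished nilpotent orbit of a Levi subalgebra of $\g$, and $\overline O\setminus O\subseteq Z$, then $O\subseteq Z$.
\end{itemize}
\end{enumerate}
\end{thm}

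In type $A$ every distinguished orbit is regular. Condition (R) is then vacuous, and we recover Theorem \ref{thm: HW}. In other types it cannot be omitted.

\begin{ex}
In $\mathfrak{sp}_6$ the orbits $[4,1,1]$ and $[3,3]$ give the ideals $\langle x_i^2-x_j^2\rangle$ and $\langle x_ix_j\mid i\neq j\rangle$. These are the ideals of the four diagonals of a cube and of the three coordinate axes. Their sum is not radical. Correspondingly, the union of the two orbit closures is the boundary of the distinguished orbit $[4,2]$.
\end{ex}

Theorem \ref{thm: main} lets us decide when the Li-Li theorem itself holds in type $E$. Let $X_k\subset\ct$ be the set of points whose stabilizer has an irreducible factor with Coxeter number greater than $k$. Let $Q_k$ be the product of the positive roots whose height is divisible by $k$. In type $A$, the set $X_k$ consists of the points with $k+1$ equal coordinates, and the $W$-translates of $Q_k$ generate its ideal \cite{LL}.

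\begin{thm}\label{thm: E}
Let $W$ have type $E$, and let $k\ge1$ be less than its Coxeter number. The $W$-translates of $Q_k$ generate the ideal of $X_k$ except in precisely the following cases:
\[E_6:\ k=8;\qquad E_7:\ k=8,12,13;\qquad E_8:\ k=8,12,13,14,18,\dots,23.\]
\end{thm}

For instance, the $270$ flats of type $A_3$ in $E_6$ have an ideal generated by $10$ products of $9$ roots. The $1120$ flats of type $A_2$ in $E_8$ have an ideal generated by $50$ products of $56$ roots.

Our last theorem returns to the monomial groups. Put $X_F^{(m)}=\{x\mid x^m\in X_F\}$. Theorem \ref{thm: HW} and the substitution argument of \cite{Si} give product generators for its ideal when $F$ is an upper set. We prove that no other $F$ has product generators, even if arbitrary linear forms are allowed.

\begin{thm}\label{thm: monomial}
For $m\geq2$, the ideal of $X_F^{(m)}$ is generated by products of linear forms if and only if $F$ is an upper set in the dominance order. In that case it is generated by the $f_\tau(x^m)$ whose shapes are not in $F$. For $m=1$ the same holds for products of the forms $x_i-x_j$.
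\end{thm}

In \S2 we filter $S/I_Z$ by the equivariant homology of Springer fibers. Haiman and Woo studied this filtration in type $A$, and its general properties come from work of Lusztig \cite{Lu} and Kato \cite{Ka1}. Outside type $A$, the nonregular distinguished orbits contribute layers of finite length, which might produce nilpotent elements. The main new step, in \S3, is to show that under (R) they do not. We prove Theorems \ref{thm: main} and \ref{thm: E} in \S4, and Theorem \ref{thm: monomial} in \S5.

\section{Geometric machinery}
In this section $\g$ is semisimple, with adjoint group $G\supset B\supset T$. All homology is Borel-Moore homology with complex coefficients, and $S_+$ is the maximal graded ideal of $S$. We write $O'\le O$ if $O'\subseteq\overline O$.

Let $\pi:G\times_B\n\to\N$ be the Springer resolution. For $e\in O$ let $\B_e=\pi^{-1}(e)$, and let $A(e)$ be the component group of the centralizer $G_e$. Put
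\[R_O=\bigoplus_iR_O^i,\qquad R_O^i=H^{2i}(\B_e)^{A(e)}.\]
This is a graded $S$-algebra with a compatible action of $W$. We use the following standard facts.

\begin{itemize}
\item[(S1)] The fiber $\B_e$ is connected of dimension $d(O)$ and has no odd cohomology \cite{DLP}.
\item[(S2)] The sheaf $\Spr=\pi_*\CC[\dim\N]$ is a direct sum $\bigoplus IC(O,\rho)\otimes\chi_{O,\rho}$, in which the $\chi_{O,\rho}$ are the distinct irreducible $W$-modules. The module $\chi_O=\chi_{O,1}$ is $R_O^{d(O)}$, and $J_O$ is its only copy in $S_{d(O)}$ \cite{BM}. Taking stalks shows that $\chi_{O'',\rho}$ can occur in $R_O^i$ only if $d(O'')\le i$, and that $\chi_O$ occurs just once in $R_O$.
\item[(S3)] The algebra $\Ext_G^*(\Spr,\Spr)$ is the equivariant homology of the Steinberg variety, and is isomorphic to $S\rtimes W$ \cite{Lu}.
\item[(S4)] Let $(e,h,e^-)$ be an $\mathfrak{sl}_2$-triple. The slice $\T=e+\ker(\ad e^-)$ meets $O$ only in $e$. It meets a nilpotent orbit exactly when that orbit is $\geq O$, and the intersection is transverse and symplectic. The action $t\cdot x=t^2\Ad(t^{-h})x$ of $\CC^*$ contracts $\T$ to $e$. The variety $\widetilde\T=\pi^{-1}(\T\cap\N)$ is smooth and $H^*(\widetilde\T)=H^*(\B_e)$, so $H^k(\B_e)$ is pure of weight $k$ \cite{CG,GG}.
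\end{itemize}

For a locally closed union of orbits $Y\subseteq\N$, put
\[M(Y)=H_*^G(\pi^{-1}Y)=H_*^T(Y\cap\n),\]
graded by complex codimension in $\n$. By (S3) this is an $S\rtimes W$-module, and $M(\N)=S$. By (S1), for a single orbit we have an isomorphism of graded vector spaces
\begin{equation}\label{eq: layer}
M(O)=H_*^{G_e}(\B_e)\cong\bigl(H^*_{G_e^\circ}(\mathrm{pt})\otimes H_*(\B_e)\bigr)^{A(e)},
\end{equation}
where $H_{2i}(\B_e)$ sits in degree $2d(O)-i$. The lowest degree part of $M(O)$ is therefore $\chi_O$, in degree $d(O)$. The next proposition is essentially contained in \cite{Lu,Ka1}.

\begin{prop}\label{prop: layers}\hfill
\begin{enumerate}
\item If $Y'$ is closed in $Y$, then $0\to M(Y')\to M(Y)\to M(Y\setminus Y')\to0$ is exact.
\item The $S$-module $M(O)$ is generated by its lowest degree part.
\item If $Z$ is closed, then $M(Z)=I_Z$ and $M(\N\setminus Z)=S/I_Z$.
\end{enumerate}
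\end{prop}
\begin{proof}
(1) By \eqref{eq: layer} there is no odd homology over any orbit, so all connecting maps vanish.

(2) The part of the Steinberg variety over an orbit has equivariant homology $H_*^{G_e}(\B_e\times\B_e)$, which is also even. Hence the restriction $S\rtimes W\to\Ext_G^*(\Spr|_U,\Spr|_U)$ is onto for every open union of orbits $U$. Take $U$ to be the complement of $\overline O\setminus O$, and let $P=IC(O,1)|_U$, a shifted constant sheaf on $O$. Then $M(O)=\Ext_G^*(P,\Spr|_U)$ up to shift. As $P$ is a summand of $\Spr|_U$, this module is generated over $S\rtimes W$ by a split inclusion $P\to\Spr|_U$. That inclusion lies in the lowest degree part, which is $W$-stable.

(3) If $O$ is maximal in $Z$, then $J_O\subset M(Z)$ maps onto the lowest degree part of $M(O)=M(Z)/M(Z\setminus O)$. Now use (2) and induction on the number of orbits.
\end{proof}

\begin{cor}\label{cor: socle}
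The annihilator of $S_+$ in $R_O$ is $R_O^{d(O)}$. If $O'\le O$, then $J_O$ maps injectively to $R_{O'}$, and $J_{O'}\subset S J_O$.
\end{cor}
\begin{proof}
The dual of $R_O$ is a quotient of $M(O)$, so the first claim follows from Proposition \ref{prop: layers} (2).

A power of an ample class shows that $S_{d(O)}\to R_O^{d(O)}$ is nonzero, so this map is injective on $J_O$. We may take $e\in O$ in the slice at a point $e'\in O'$. By (S4) the map $S\to H^*(\B_e)$ then factors through $H^*(\B_{e'})$, so $J_O$ injects into $R_{O'}$. By the first claim the image of $SJ_O$ contains $R_{O'}^{d(O')}$. Thus $SJ_O$ contains a copy of $\chi_{O'}$ in degree $d(O')$, and this copy is $J_{O'}$.
\end{proof}

Let $q\in S^W=\CC[\g]^G$ be the quadratic form $q(x)=\operatorname{tr}(\ad x)^2$.

\begin{lem}\label{lem: torsion}
If $O$ is distinguished, then $M(O)=H_*(\B_e)^{A(e)}$ is the dual of $R_O$. Otherwise $q$ is a nonzerodivisor on $M(O)$.
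\end{lem}
\begin{proof}
In the first case $G_e^\circ$ is unipotent. In the second it contains a nontrivial torus, so $q$ has nonzero image in the domain $H^*_{G_e^\circ}(\mathrm{pt})$. The module $M(O)$ is contained in $H_*^{G_e^\circ}(\B_e)$, which is free over that domain.
\end{proof}

For a Levi subalgebra $\lv\supseteq\ct$, we define $I_{Z\cap\lv}\subseteq S$ using $\lv$ in place of $\g$. This ideal is extended from the corresponding ideal for $[\lv,\lv]$.

\begin{lem}\label{lem: local}
If $y\in\ct$ has centralizer $\lv$, then $I_Z$ and $I_{Z\cap\lv}$ have the same localization at $y$.
\end{lem}
\begin{proof}
The zero locus in $\n$ of the vector field $\ad y$ is $\n\cap\lv$. By the localization theorem, $H_*^T(Z\cap\n\cap\lv)\to H_*^T(Z\cap\n)$ becomes an isomorphism at $y$. The image of the first module in $H_*^T(\n)=S$ is $I_{Z\cap\lv}$ times the product of the positive roots outside $\lv$. That product is a unit at $y$.
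\end{proof}

\section{Distinguished orbits}
We now show that the layer of a distinguished orbit is attached nontrivially to a layer just below it. We use without further comment the classification of nilpotent orbits, their closure order and the Springer correspondence, as tabulated in \cite[Ch.~13]{Ca} and \cite{CM}; see also the diagrams in \cite{FJLS}.

\begin{defin}
An orbit $O$ is \emph{tautological} if $S\to R_O$ is onto.
\end{defin}

In the next two statements, $O$ is distinguished and $O'\le O$ has codimension two in $\overline O$. We fix an $\mathfrak{sl}_2$-triple $(e',h',e'^-)$ for $O'$, with slice $\T$. Then $\Sigma=\T\cap\overline O$ is a surface, and $\Sigma\setminus\{e'\}=\T\cap O$ is smooth. The proof of the first lemma is in the spirit of the attracting-set arguments of Braden and MacPherson \cite{BrM}.

\begin{lem}\label{lem: slice}
Suppose that $O'$ is not distinguished. Then $\Sigma$ is irreducible, and for some $e\in\T\cap O$ the image of $H^*(\widetilde\T)\to H^*(\B_e)$ contains $R_O$.
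\end{lem}
\begin{proof}
Let $\widehat G=G\times\CC^*$ act on $\g$ by $(g,t)x=t^2\Ad(g)x$. Choose a one-dimensional torus $T_1\subset G$ centralizing the triple of $O'$. Together with the contracting $\CC^*$ of (S4), it generates a two-dimensional torus $T_2\subset\widehat G$. This torus acts linearly on $\T$, viewed as a vector space with origin $e'$.

Suppose that $e\in\T\cap O$ has a one-dimensional $T_2$-orbit, and let $\sigma\subset T_2$ be the identity component of its stabilizer. Complete $e$ to a triple $(e,h,e^-)$. Since $e$ is distinguished, $\{(t^{-h},t)\}$ is a maximal torus of $\widehat G_e$, so $\sigma$ is conjugate to it. Hence $\sigma$ has positive weights on $T_e\T/T_e\Sigma=\g/[\g,e]$. On $T_e\Sigma$ one weight is $0$, along the orbit $T_2e$. The other is $2$, because the symplectic form has weight $2$. Thus $\sigma$ fixes the line through $e'$ and $e$, and all its other weights on $\T$ are positive.

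This line is therefore a weight space of $T_2$. Its weight is the only one on an extremal ray of the plane cone spanned by the weights of $\T$. It follows that $\Sigma$ contains at most two one-dimensional $T_2$-orbits. On the other hand, each component $\Sigma_j$ contains at least two, since $T_1$ has at least two fixed points on the curve $(\Sigma_j\setminus\{e'\})/\CC^*$ in weighted projective space. Distinct components meet only at $e'$, so $\Sigma$ is irreducible.

Fix $e$ as above, and let $z$ be the $T_2$-eigencoordinate on $\T$ dual to its line. Let $\Omega\subset\widetilde\T$ be the open set where $z\neq0$. The torus $\sigma$ contracts $\{z\ne0\}$ onto $T_2e$, and $\pi$ is proper and equivariant. Hence $H^*(\Omega)=H^*(\pi^{-1}(T_2e))$. Now $\pi^{-1}(T_2e)=(\CC^*\times\B_e)/\Gamma$, where $\Gamma$ is the finite stabilizer of $e$ in the contracting $\CC^*$. By (S1) and (S4),
\[H^{2i}(\Omega)=H^{2i}(\B_e)^\Gamma,\]
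and this group is pure of weight $2i$. Restriction from a smooth variety to an open subset is onto the part of $H^k$ of weight $k$ \cite[3.2.17]{De}. So $H^{2i}(\widetilde\T)$ maps onto $H^{2i}(\B_e)^\Gamma$. This contains $R_O^i$, because $\widehat G_e$ acts on $H^*(\B_e)$ through $A(e)$.
\end{proof}

\begin{prop}\label{prop: key}
Suppose that $O$ is tautological or that $O'$ is not distinguished. Then every element of $M(O\cup O')$ killed by $S_+$ maps to zero in $M(O)$.
\end{prop}
\begin{proof}
Put $Y=O\cup O'$ and $d=d(O)$. Suppose that $f\in M(Y)$ is homogeneous, is killed by $S_+$, and has nonzero image $\bar f\in H_{2i}(\B_e)^{A(e)}$. Then $f$ has degree $2d-i$.

Let $h$ belong to a triple for $O$. If $\ad e$ has Jordan blocks of sizes $k_1,k_2,\dots$, then $q(h)=\sum(k_j^3-k_j)/3$. The Jordan type of $\ad e'$ is strictly smaller in the dominance order, so convexity gives $q(h')<q(h)$.

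Let $\widehat M$ denote the analogue of $M$ for the group $\widehat G$, and write $H^*_{\CC^*}(\mathrm{pt})=\CC[u]$. Since all homology is even, $\widehat M/u\widehat M=M$, and Proposition \ref{prop: layers} (1) holds for $\widehat M$. The maximal torus $\{(t^{-h},t)\}$ of $\widehat G_e$ shows that $q$ acts on $\widehat M(O)$ as $q(h)u^2$.

Lift $f$ to a homogeneous $\hat f\in\widehat M(Y)$. Then $(q-q(h)u^2)\hat f$ lies in $\widehat M(O')$. Its reduction modulo $u$ is $qf=0$, and $M(O')$ injects into $M(Y)$. Therefore
\[(q-q(h)u^2)\hat f=uv\qquad\text{for some }v\in\widehat M(O')\text{ of degree }2d-i+1.\]
Pullback along the smooth map $G\times\T\to\g$ gives a map $\res:\widehat M(Y)\to H_*^{\CC^*}(\pi^{-1}\Sigma)$, where $\CC^*$ acts through $t\mapsto(t^{-h'},t)$. It preserves codimension and turns $q$ into $q(h')u^2$. Hence
\begin{equation}\label{eq: slice}
(q(h')-q(h))\,u^2\res\hat f=u\res v.
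\end{equation}
As $\dim\widetilde\T=2d+2$, the class $\res\hat f$ has complex dimension $i+2$. The class $\res v$ has complex dimension $i+1$ and comes from $\B_{e'}$.

Let $g\in H^{2i}(\widetilde\T)$. It has an equivariant lift $\hat g$, since $\widetilde\T$ has no odd cohomology. Cap \eqref{eq: slice} with $\hat g$ and push forward to $\T$. The right side gives zero, because $H_2^{\CC^*}(\mathrm{pt})=0$. On the left side,
\[\pi_*(\hat g\cap\res\hat f)=\sum_j\langle g|_{\B_{e_j}},\bar f\rangle\,[\Sigma_j],\]
where $e_j$ is any point other than $e'$ on the component $\Sigma_j$. The weights of $\CC^*$ on $\T$ are positive, so $[\Sigma_j]=a_ju^{\dim\T-2}[\T]$ with $a_j>0$. We conclude that
\[\sum_ja_j\langle g|_{\B_{e_j}},\bar f\rangle=0\qquad\text{for every }g\in H^{2i}(\widetilde\T).\]

If $O$ is tautological, the annihilator of $S_+$ in $M(O)$ is $H_0(\B_e)$. Then $i=0$, and $g=1$ gives a contradiction. If $O'$ is not distinguished, Lemma \ref{lem: slice} shows that the sum has one term, and that $g$ can be chosen to make it nonzero.
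\end{proof}

We next need a supply of tautological orbits. Let $\g$ have type $B_n$, $C_n$ or $D_n$. An orbit is distinguished exactly when the nonzero parts of its Jordan type $\lambda$ are distinct. For such a $\lambda$ and each $j$ with $\lambda_j\ge2$, define a Jordan type $\lambda^{(j)}<\lambda$ as follows.
\begin{itemize}
\item[(a)] If $\g$ is orthogonal and $\lambda_j$ is the last part, replace it by $\lambda_j-2,1,1$.
\item[(b)] Otherwise replace $\lambda_j,\lambda_{j+1}$ by $\lambda_j-1,\lambda_{j+1}+1$ if they differ by $2$, and by $\lambda_j-2,\lambda_{j+1}+2$ if they differ by at least $4$.
\end{itemize}
Each of these moves raises $d$ by one.

\begin{lem}\label{lem: classical}
In types $B$, $C$ and $D$, every distinguished orbit is tautological.
\end{lem}
\begin{proof}
Let $W_n$ be the Weyl group of type $B_n$. Encode a bipartition $(\alpha,\beta)$ of $n$ by the sequence $c=(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$, and order such sequences by their partial sums. Let $V_c\subset S$ be the Specht module of $c$. It is an irreducible $W_n$-module in degree $b(c)=\sum(i-1)c_i$, spanned by the translates of the product of the positive roots of a reflection subgroup. We use two published results.
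\begin{itemize}
\item If $c'\le c$, then $V_{c'}\subset SV_c$ \cite[\S5]{DMRV}.
\item Let $K_c$ be the largest graded $S\rtimes W_n$-module generated by $V_c$ in which $V_c$ occurs once and no $V_{c'}$ with $c'<c$ occurs. Then the dual of $K_c$ is a quotient of the coinvariant algebra, with top degree $b(c)$. This is Shoji's conjecture, proved by Kato \cite[Introduction and \S5]{Ka2}.
\end{itemize}
Every copy of $V_c$ in $S$ lies in $SV_c$. Indeed, it contains a nonzero polynomial that is anti-invariant under the reflection subgroup, and such a polynomial is divisible by the product of its positive roots.

Let $O$ be distinguished of type $\lambda$, and put $\varepsilon=1,0,-1$ in types $B,C,D$ respectively. The Springer correspondence (\cite[13.3]{Ca}; see also \cite[\S2]{AHS}) gives $J_O=V_c$, where $c_i=(\lambda_i+(-1)^i\varepsilon)/2$ if $\lambda_i>0$, and $c_i=0$ otherwise. In particular $c_j>0$ exactly when $\lambda_j\geq2$. The same correspondence attaches $V_{c^{(j)}}$ to $\lambda^{(j)}$, where $c^{(j)}$ is obtained from $c$ by moving one unit from position $j$ to position $j+1$. (If $\lambda^{(j)}$ is very even, $V_{c^{(j)}}$ is the sum of the spaces of its two orbits.)

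Every $c'<c$ satisfies $c'\le c^{(j)}$ for some $j$. So every copy of $V_{c'}$ in $S$ lies in $I_{\overline O\setminus O}$. The module $M(O)=SV_c/I_{\overline O\setminus O}$ carries an action of $W_n$; in type $D$ this holds because $O$ is stable under the full orthogonal group. It contains $V_c$ once by (S2), so it is a quotient of $K_c$. Thus $R_O$ is a submodule of the dual of $K_c$ that is nonzero in degrees $0$ and $d(O)=b(c)$. It therefore contains the generator, and is a cyclic $S$-module.
\end{proof}

\begin{lem}\label{lem: exceptional}
A distinguished orbit $O$ is tautological if $d(O)\le1$, if $\g=E_7$ and $d(O)=2$, or if $\g=E_8$ and $d(O)\le6$.
\end{lem}
\begin{proof}
Put $R=R_O$, $d=d(O)$ and $V=S_1$. By Corollary \ref{cor: socle}, the image of $S$ in $R$ contains $\chi_{O''}$ in degree $d(O'')$ for every $O''\ge O$. This settles $d\le1$. The same corollary shows that $R^i$ embeds in $\Hom(V,R^{i+1})\cong V\otimes R^{i+1}$ for $i<d$. We combine this with (S2), naming representations by their dimensions.

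For $E_7$ we have $R^2=27$, and the only possible constituents of $R^1$ are $1$ and $7$. Since $7\otimes7=1+21+27$, we get $R^1=7$, as required.

For $E_8$, the orbits with $d\le5$ and their modules $\chi_{O,\rho}$ are as follows, with $\chi_O$ listed first.
\[\begin{array}{c|ccccccc}
O&E_8&E_8(a_1)&E_8(a_2)&E_8(a_3)&E_7&E_8(a_4)&E_8(b_4)\\ \hline
d&0&1&2&3&4&4&5\\
\chi&1&8&35&112,28&84&210,160&560,50
\end{array}\]
All of these orbits are $\ge E_8(b_4)$. The distinguished orbit with $d=6$ is $E_8(a_5)<E_8(b_4)$, and it has $\chi_O=700$. The character table gives
\begin{align*}
8\otimes35&=8+112+160,&8\otimes112&=35+84+210+567,\\
8\otimes84&=112+560,&8\otimes700&=400+560+1400+3240,\\
8\otimes210&=112+560+1008,&&
\end{align*}
and $8\otimes560=84+210+567+700+1344+1575$. Descend from $i=d$. At each step the upper bound on $R^i$ agrees with the lower bound on the image of $S$, with one exception. For $d=5,6$ we have $R^5=560$ and $R^4=84+210$, and we must exclude $R^3=112+112$.

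In that case $R^3$ would be the whole $112$-isotypic part of $\Hom(V,R^4)$. Let $\theta$ be the equivariant projection of $R^4$ onto $84$. For each $r\in R^3$ there is then an $r'\in R^3$ with $\theta(vr)=vr'$ for all $v\in V$. It follows that $v_1\theta(v_2v_3v_4v_5)$ is symmetric in $v_1,\dots,v_5\in V$, so it defines a $W$-map $S_5\to R^5$. As $560$ occurs once in $S_5$, this map is $\kappa$ times the natural one for some scalar $\kappa$. Since $S_4\to R^4$ is onto, $V$ kills $(\theta-\kappa)R^4$. Corollary \ref{cor: socle} now gives $\theta=\kappa$, which is absurd.
\end{proof}

The last ingredient is the choice of a pair of orbits to which Proposition \ref{prop: key} applies.

\begin{prop}\label{prop: choice}
Let $\g$ be the derived algebra of a Levi subalgebra of a simple Lie algebra. Suppose that $Z\subseteq\N$ satisfies {\rm(R)}, and that no minimal orbit of $U=\N\setminus Z$ is distinguished. Let $\D$ be a nonempty set of pairwise incomparable distinguished orbits in $U$. Then there are $O\in\D$ and an orbit $O'\subset U$ of codimension two in $\overline O$ such that
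\begin{enumerate}
\item no other member of $\D$ is $\ge O'$, and
\item $O$ is tautological or $O'$ is not distinguished.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a minimal orbit $O_0$ of $U$ below some member of $\D$. Every orbit $\geq O_0$ lies in $U$. At most one simple factor of $\g$ is not of type $A$, and the members of $\D$ are regular in each factor of type $A$. Suppose that $O_0$ is nonregular in such a factor. Then take any $O\ge O_0$ in $\D$, and obtain $O'$ by making that component subregular. Otherwise we keep the components of type $A$ regular and work in the remaining factor.

\emph{Classical types.} Condition (2) holds by Lemma \ref{lem: classical}. We will choose $O'\geq O_0$, so we may discard the members of $\D$ that are not $\ge O_0$. Identify orbits with their Jordan types, which are partitions of some $N$. Let $\mu$ be the type of $O_0$, and write $s_j$ for the $j$-th partial sum.

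Define $\omega$ by $s_j(\omega)=\min_{\lambda\in\D}s_j(\lambda)$. If $\lambda$ attains the minimum at $j$, then $\omega_j\ge\lambda_j$ and $\omega_{j+1}\le\lambda_{j+1}$. So the nonzero parts of $\omega$ are distinct, and $\omega\neq\mu$. Let $j$ be least with $s_j(\mu)<s_j(\omega)$. Choose $\lambda\in\D$ with $s_j(\lambda)=s_j(\omega)$ and, subject to this, with $s_{j-1}(\lambda)$ least. If $s_j(\lambda)<N$, then $\lambda_j>\lambda_{j+1}\geq1$. If $s_j(\lambda)=N$, then $s_{j-1}(\lambda)=s_{j-1}(\mu)$, and so $\lambda_j>\mu_j\ge1$. In both cases $\lambda^{(j)}$ is defined.

We claim that $\lambda^{(j)}\ge\mu$. In case (a), the number of parts of $\mu$ exceeds $j$ and is congruent to $j$ modulo $2$. Hence $s_j(\mu)\le N-2$ and $s_{j+1}(\mu)\le N-1$, as needed. In case (b) only $s_j$ changes, and the claim can fail only if $\lambda_j-\lambda_{j+1}\ge4$ and $s_j(\mu)=s_j(\lambda)-1$. Then an odd number of $\mu_1,\dots,\mu_j$ have parity opposite to that of the parts of $\lambda$. Such parts have even multiplicity, so $\mu_j=\mu_{j+1}$. This gives the contradiction
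\[2s_j(\mu)=s_{j-1}(\mu)+s_{j+1}(\mu)\le s_{j-1}(\lambda)+s_{j+1}(\lambda)\le2s_j(\lambda)-4.\]

Let $O$ have type $\lambda$, and let $O'\ge O_0$ have type $\lambda^{(j)}$. If $\nu\in\D$ satisfies $\nu\ge\lambda^{(j)}$, then $s_j(\nu)\ge s_j(\lambda)$ forces $\nu\ge\lambda$, and hence $\nu=\lambda$. This proves (1).

\emph{Exceptional types.} The distinguished orbits form a chain, so $\D=\{O\}$ and (1) is automatic. Their values of $d$ are
\begin{gather*}
G_2:0,1;\qquad F_4:0,1,2,4;\qquad E_6:0,1,3;\\
E_7:0,1,2,3,5,7;\qquad E_8:0,1,\dots,8,10,16.
\end{gather*}
The closure diagrams show that the boundary of a distinguished orbit has pure codimension two. So there is an $O'\ge O_0$ of codimension two in $\overline O$. If $O'$ is distinguished, then $d(O)$ and $d(O)+1$ both occur in the list. Lemma \ref{lem: exceptional} then gives (2), unless $\g=E_8$ and $d(O)=7$, that is, $O=E_8(b_5)$.

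In that case $U$ contains $E_7(a_1)$, which lies above $O$. In a Levi subalgebra of type $E_7$, the orbit $E_7(a_1)$ is distinguished, and its boundary is the closure of $E_7(a_2)$. By (R), $U$ contains $E_7(a_2)$. This orbit is not distinguished in $E_8$ and has codimension two in $\overline O$, so we take it as $O'$.
\end{proof}

\section{The Weyl group analogues}

\begin{proof}[Proof of Theorem \ref{thm: main}]
(1) By Corollary \ref{cor: socle} the maximal orbits suffice to generate $I_Z$. By Proposition \ref{prop: layers}, $I_Z$ maps onto $\bigoplus M(O)$, the sum being over the maximal orbits. Under this map $\bigoplus J_O$ goes isomorphically to a space of minimal generators. This proves minimality.

(2) Let $y$ have centralizer $\lv$. The ideal $I_{Z\cap\lv}$ is the unit ideal if $Z$ contains the regular orbit of $\lv$. Otherwise its generators have positive degree and vanish on the center of $\lv$, which contains $y$. Now apply Lemma \ref{lem: local}.

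(3) Suppose that (R) fails for an orbit $O$ of $\lv$. After conjugation, $\lv$ is the centralizer of some $y\in\ct$. The orbit $O$ is closed in the complement of $Z$ in the nilpotent cone of $[\lv,\lv]$. By Proposition \ref{prop: layers} and Lemma \ref{lem: torsion}, $M(O)$ is a nonzero ideal of finite length in the corresponding quotient ring. It lies in positive degrees, since $O$ is not regular, so it is nilpotent. Thus $I_{Z\cap\lv}$ is not radical at $y$, and by Lemma \ref{lem: local} neither is $I_Z$.

We prove the converse for all $\g$ as in Proposition \ref{prop: choice}, by induction on the rank. Assume (R) and put $U=\N\setminus Z$. If some minimal orbit of $U$ is distinguished, then by (R) it is the regular orbit, and $S/I_Z=\CC$. So assume that none is.

Condition (R) passes to Levi subalgebras. By induction and Lemma \ref{lem: local}, the nilradical of $S/I_Z=M(U)$ is supported at the origin. If it is nonzero, then there is a nonzero $f\in M(U)$ killed by $S_+$.

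Choose a closed union of orbits $Y\subseteq U$ that is minimal subject to $f\in M(Y)$, and let $\D$ be its set of maximal orbits. By minimality, $f$ has nonzero image in $M(O)$ for each $O\in\D$. By Lemma \ref{lem: torsion} all members of $\D$ are distinguished. Take $O$ and $O'$ as in Proposition \ref{prop: choice}. By condition (1) there, the only orbits of $Y$ that are $\ge O'$ are $O$ and $O'$, so $O\cup O'$ is open in $Y$. The restriction of $f$ to $M(O\cup O')$ is killed by $S_+$ and has nonzero image in $M(O)$. This contradicts Proposition \ref{prop: key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: E}]
Put $Z_k=\{x\in\g\mid(\ad x)^{2k}=0\}$. This set is the closure of a single orbit $O_k$ \cite{Ar}. The orbits, with $d(O_k)$ in brackets, are as follows.
\[\begin{array}{c|lll}
k&E_6&E_7&E_8\\ \hline
1&0\ [36]&0\ [63]&0\ [120]\\
2&3A_1\ [16]&4A_1\ [28]&4A_1\ [56]\\
3&2A_2+A_1\ [9]&2A_2+A_1\ [18]&2A_2+2A_1\ [36]\\
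4&D_4(a_1)\ [7]&A_3+A_2+A_1\ [13]&2A_3\ [26]\\
5&A_4+A_1\ [5]&A_4+A_2\ [10]&A_4+A_3\ [20]\\
6&E_6(a_3)\ [3]&E_7(a_5)\ [7]&E_8(a_7)\ [16]\\
7&E_6(a_3)\ [3]&A_6\ [6]&A_6+A_1\ [14]\\
8&D_5\ [2]&E_7(a_4)\ [5]&A_7\ [11]\\
9&E_6(a_1)\ [1]&E_6(a_1)\ [4]&E_8(b_6)\ [10]\\
10,11&E_6(a_1)\ [1]&E_7(a_3)\ [3]&E_8(a_6)\ [8]\\
12,13&&E_7(a_2)\ [2]&E_8(a_5)\ [6]\\
14&&E_7(a_1)\ [1]&E_8(b_4)\ [5]\\
15,16,17&&E_7(a_1)\ [1]&E_8(a_4)\ [4]\\
18,19&&&E_8(a_3)\ [3]\\
20,\dots,23&&&E_8(a_2)\ [2]\\
24,\dots,29&&&E_8(a_1)\ [1]
\end{array}\]
The number of roots of height $j$ is the number of exponents that are at least $j$. Using this, one finds $\deg Q_k=d(O_k)$ in every case.

Define the \emph{level} of a distinguished orbit of a simple Lie algebra to be $a+1$, where $2a$ is the largest eigenvalue of $\ad h$ (compare \cite{SYZ}). For the regular orbit this is the Coxeter number. The weighted Dynkin diagrams show that an orbit of $\g$ lies in $Z_k$ exactly when every simple component of its Bala-Carter label has level at most $k$. By Theorem \ref{thm: main} (2), the zero set of $I_{Z_k}$ is therefore $X_k$.

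It also follows that (R) need only be tested in Levi subalgebras with simple derived algebra. Their nonregular distinguished orbits are listed below. The last column gives an orbit of greatest level in the boundary, with that level in brackets.
\[\begin{array}{c|l|l}
\text{level}&\text{orbits}&\text{boundary}\\ \hline
4&D_4(a_1)&A_3\ [4]\\
6&D_5(a_1),D_6(a_2),E_6(a_3),E_7(a_5),E_8(a_7)&D_4\ [6]\\
8&D_6(a_1),D_7(a_2),E_7(a_4)&D_5\ [8]\\
9&E_6(a_1)&D_5\ [8]\\
9&E_8(b_6)&E_6(a_1)\ [9]\\
10&D_7(a_1),E_7(a_3),E_8(a_6)&D_6\ [10]\\
12&E_7(a_2),E_8(b_5),E_8(a_5)&E_6\ [12]\\
14&E_7(a_1)&E_7(a_2)\ [12]\\
14&E_8(b_4)&E_7(a_1)\ [14]\\
15&E_8(a_4)&E_8(b_4)\ [14]\\
18&E_8(a_3)&E_7\ [18]\\
20&E_8(a_2)&E_8(a_3)\ [18]\\
24&E_8(a_1)&E_8(a_2)\ [20]
\end{array}\]
Condition (R) fails exactly when, for an orbit that occurs in $\g$, the integer $k$ is less than the first number in the row and at least the last. These are the exceptions in the statement. So $I_{Z_k}$ is the ideal of $X_k$ precisely for the other values of $k$.

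Finally, $Q_k$ vanishes on $X_k$. Indeed, suppose that no root of an irreducible subsystem $\Psi$ has height divisible by $k$. The height function divided by $k$ then lies on no affine root hyperplane of $\Psi$. Move it into the fundamental alcove of $\Psi$. There it takes values at least $1/k$ on the simple roots and less than $1$ on the highest root, so the Coxeter number of $\Psi$ is at most $k$.

The translates of $Q_k$ span an irreducible $W$-module $V_k$ \cite{Ma}. Thus $V_k$ and $J_{O_k}$ are irreducible modules of the same degree in the ideal of $X_k$. If either one generates that ideal, then they coincide. The theorem follows.
\end{proof}

\section{The monomial arrangements}
Write $u_i=x_i^m$, and let $I\subseteq\CC[u_1,\dots,u_n]$ be the ideal of $X_F$. The ring $\CC[x]$ is free over $\CC[u]$, and the ideal of each flat of the braid arrangement extends to a radical ideal. As in \cite[\S\S2--3]{Si}, it follows that the ideal of $X_F^{(m)}$ is $I\CC[x]$.

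\begin{proof}[Proof of Theorem \ref{thm: monomial}]
If $F$ is an upper set, apply Theorem \ref{thm: HW}. Otherwise let $F_0\supsetneq F$ be the upper set that it generates, and let $I_0\subsetneq I$ be the ideal of $X_{F_0}$. Let $\delta$ be the least degree in which $I_0$ and $I$ differ.

\emph{Step 1: every product $h\in I_\delta$ of differences $u_i-u_j$ lies in $I_0$.} Let $\Gamma$ be the graph whose edges $ij$ record the factors of $h$, and let $s$ be the transposition of an edge $ij$. The polynomial $(h+sh)/(u_i-u_j)$ vanishes at the points of $X_F$ with $u_i\ne u_j$. It is anti-invariant under $s$, so it also vanishes where $u_i=u_j$. It therefore lies in $I_{\delta-1}\subset I_0$, and $sh\equiv-h$ modulo $I_0$. Since $I_0$ is symmetric, the same congruence holds for every transposition within a connected component of $\Gamma$.

Suppose that $h(a)\ne0$ for some $a\in X_{F_0}$. Then the coordinates of $a$ are distinct on each component of $\Gamma$. If one value occurs more often in $a$ than a second value, possibly unused, then some component contains the first and not the second. Changing that coordinate to the second value keeps the coordinates distinct on each component. Such moves reach every type below that of $a$ in the dominance order, and one of these types lies in $F$. So $h$ does not vanish on $X_F$, a contradiction.

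This proves the theorem for $m=1$. Now let $m\ge2$, and suppose that $I\CC[x]$ is generated by products of linear forms. The module $I\CC[x]/I_0\CC[x]$ begins in degree $m\delta$, where it equals $(I/I_0)_\delta$. Hence some product of linear forms $f$ is congruent modulo $I_0\CC[x]$ to $g(x^m)$, with $g\in I_\delta\setminus I_0$.

Choose a flat in $X_{F_0}$ on which $g$ is nonzero, and let $\tau$ be its set partition. Let $\bar g$ be the restriction of $g$, written in variables $u_\beta$ indexed by the blocks $\beta$ of $\tau$. For any $m$-th roots of unity $\zeta_1,\dots,\zeta_n$,
\begin{equation}\label{eq: twist}
\text{the substitution $x_i=\zeta_iv_\beta$ $(i\in\beta)$ turns $f$ into $\bar g(v^m)$.}
\end{equation}

\emph{Step 2: each linear factor of $\bar g(v^m)$ is a multiple of some $v_\beta-\eta v_\gamma$ with $\eta^m=1$.} The derivation $\sum\partial/\partial u_i$ preserves $I$ and lowers degree, so it sends $g$ into $I_0$. Thus $\bar g$ is invariant under simultaneous translation of its variables. In particular no variable divides it, and $\partial=\sum v_\beta^{1-m}\partial/\partial v_\beta$ kills $\bar g(v^m)$.

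If $\ell=\sum c_\beta v_\beta$ is a factor, it follows that $\partial\ell=\sum c_\beta v_\beta^{1-m}$ vanishes on the hyperplane $\ell=0$. If three of the $c_\beta$ were nonzero, the variables would be pairwise nonproportional on that hyperplane, and $\partial\ell$ would have a pole there. So $\ell$ is a multiple of $v_\beta-\eta v_\gamma$, and the vanishing says that $\eta^m=1$.

\emph{Step 3: $f$ is a product of binomials $x_i^m-x_j^m$, up to a scalar.} Let $\sum c_ix_i$ be a factor of $f$, and put $c_\beta(\zeta)=\sum_{i\in\beta}c_i\zeta_i$. The $\zeta_i$ in different blocks vary independently. By \eqref{eq: twist} and Step 2, exactly two blocks $\beta,\gamma$ contain nonzero coefficients, and $c_\beta(\zeta)^m=(-c_\gamma(\zeta))^m$ for all $\zeta$. Both sides are therefore constant.

Expand $c_\beta^2$ if $m=2$, and $|c_\beta|^2$ if $m\ge3$. Linear independence of characters shows that $\beta$ contains just one nonzero coefficient, and likewise for $\gamma$. So the factor is a multiple of $x_i-\eta x_j$, with $\eta^m=1$ and with $i,j$ in different blocks.

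Let $a_{ij}(\eta)$ be the multiplicity of $x_i-\eta x_j$ in $f$. By \eqref{eq: twist}, the multiplicity of $v_\beta-v_\gamma$ in $\bar g(v^m)$ equals
\[\sum_{i\in\beta,\ j\in\gamma}a_{ij}(\zeta_i/\zeta_j)\]
for every $\zeta$. The characters $(\zeta_i/\zeta_j)^r$ with $i\in\beta$, $j\in\gamma$ and $0<r<m$ are distinct and nontrivial. Hence each function $a_{ij}$ is constant, which proves Step 3.

We have shown that $f=h(x^m)$, where $h\in I_\delta\setminus I_0$ is a product of differences. This contradicts Step 1.
\end{proof}

\begin{ex}
For $m=1$ the restriction on the linear forms is necessary. The set $F=\{(2,2),(4)\}$ is not an upper set. Yet the ideal of $X_F$ is generated by the pairwise products of $x_1+x_2-x_3-x_4$, $x_1-x_2+x_3-x_4$ and $x_1-x_2-x_3+x_4$.
\end{ex}

Our theorems do not give generators for every invariant arrangement. When $F$ is not an upper set, Theorem \ref{thm: monomial} shows that generators of a different kind are needed. The proof of Theorem \ref{thm: main} depends on the nilpotent cone, so it does not apply to reflection groups that are not Weyl groups.

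\end{document}
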